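\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb{R}^2}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hn}[1]{[\![#1]\!]}
\title{Finite-Time Loss of Continuity for the Unforced Inhomogeneous Navier-Stokes System in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inhomogeneous incompressible Navier-Stokes system in $\R$ with density-dependent viscosity, without force, boundary, vacuum or interface. For every nonconstant $C^1$ viscosity law, we construct a continuous density, arbitrarily close to a positive constant, which becomes discontinuous in finite time. The initial velocity is smooth and may be arbitrarily small. Before the singular time the velocity is of class $C^{1,9/10}$ in space, and at that time a segment of fluid particles collapses to a point. For an explicit family of continuous viscosity laws, admissible in Lions' existence theory, the same happens from $C^\infty$ initial data. The singularity is caused by thin layers of fluid which the flow opens into fans around a stagnation point, each fan increasing the strain on all smaller scales.
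\end{abstract}

\section{Introduction}
\quad A planar incompressible fluid whose viscosity depends on its density obeys
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)+\nabla P=0,\\
\dv u=0,
\end{cases}
\end{equation}
for $x=(x_1,x_2)\in\R$ and $t\geq0$. Here $\rho$ is the density, $u=(u_1,u_2)$ the velocity, $P$ the pressure, and $Du$ the symmetric part of $\nabla u$. As in Lions \cite{lions}, the viscosity law satisfies
\begin{equation}\label{mu}
\mu\in C[0,\infty),\qquad\mu>0,
\end{equation}
and we prescribe
\begin{equation}\label{ID}
\rho(x,0)=\rho_0(x),\qquad u(x,0)=u_0(x).
\end{equation}

For constant viscosity, regularity persists in two dimensions. This goes back to Ladyzhenskaya-Solonnikov \cite{LS}, and it remains true with vacuum, see L\"u-Shi-Zhong \cite{LSZ} and Danchin-Mucha \cite{DM}. In particular, distinct particles never meet, and a continuous density stays continuous. Under \eqref{mu}, Lions \cite{lions} constructed global weak solutions and left their regularity open, even in the plane. When $\mu(\rho_0)$ is close to a constant, Desjardins \cite{des} and recently Peng-Wang \cite{PW} obtained further integrability of $\nabla u$, which does not control the flow map. Global regular solutions are known under various smallness conditions: see Huang-Wang \cite{HW} and Abidi-Zhang \cite{AZ} for regular densities, and Paicu-Zhang \cite{PZ}, Gancedo and Garc\'ia-Ju\'arez \cite{GG}, and Liao-Zimmermann \cite{LZ} for densities that are regular along a family of curves. Fan-L\"u-Wang \cite{FLW} proved uniform regularity and exponential decay for flows of finite mass, provided that the oscillation of the viscosity is small in terms of the data, including $\|\nabla\rho_0\|_{L^q}$ with $q>2$. No smallness is needed if the viscous term is replaced by $\nabla^\perp(\mu(\rho)\,\mathrm{curl}\,u)$, see \cite{YZZ}.

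These results leave a basic question: can the dependence of the viscosity on the density, by itself, destroy the continuity of the density? Singularities have recently been found for the inviscid version of \eqref{NS} by Deng-Luo-Shao-Yin \cite{DLSY}, and for the forced three-dimensional homogeneous equations by OpenAI (see Lei-Ren \cite{LR}). Both are driven by inertia. We answer the question affirmatively by a mechanism in which inertia plays no role, and obtain the following results:
\begin{itemize}
\item For every nonconstant $C^1$ law, a continuous density can become discontinuous in finite time.
\item For suitable laws satisfying \eqref{mu}, this happens from $C^\infty$ data.
\end{itemize}

We fix some notation. Function spaces are taken over $\R$ unless a set is indicated, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. We write $\nabla^\perp=(-\partial_2,\partial_1)$, $(\nabla u)_{ij}=\partial_ju_i$, and $X_t$ for the flow map of $u$. A scalar $f$, a vector field $u$, or a matrix field $F$ is \emph{equivariant} if $f(Sx)=f(x)$, $u(Sx)=Su(x)$, or $F(Sx)=SF(x)S$, for the reflections $S$ in both coordinate axes.

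Our assumption on the law is that there exist $\rho_*>0$ and a $C^1$ function $\varrho$, defined near $0$, with
\begin{equation}\label{H}
\varrho(0)=\rho_*,\qquad\mu(\varrho(\theta))=\mu(\rho_*)(1+\theta).
\end{equation}
Every nonconstant $C^1$ law satisfies \eqref{H}, at any $\rho_*>0$ where $\mu'(\rho_*)\neq0$.

\begin{theorem}\label{T1}
Assume \eqref{mu} and \eqref{H}. Let $u_0\in C_0^\infty$ be divergence-free and equivariant, with $\partial_2u_{0,2}(0)>0$. Then there is $T_0>0$ with the following property. For every $T\in(0,T_0]$ and $\eta>0$, there are a positive density $\rho_0$ and a weak solution of \eqref{NS} and \eqref{ID} on $[0,T]$, with
$$\rho-\rho_*\in C([0,T];L^2),\qquad u\in C([0,T];L^2)\cap L^\infty(0,T;H^1),$$
which satisfies the energy equality and the following assertions.

1. $($Initial density$)$ The function $\rho_0-\rho_*$ is supported in $\{|x|\leq\eta\}$ and bounded by $\eta$ in absolute value. Moreover, $\partial_1\rho_0\in L^p$ for $1\le p<10$, and
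\begin{equation}\label{mod}
|\rho_0(x)-\rho_0(y)|\leq C\big|\log|x-y|\big|^{-1/2}\qquad\text{for }|x-y|\leq1/2.
\end{equation}

2. $($Regularity before $T)$ For every $T'<T$, we have $\nabla u\in L^1(0,T';C^{9/10})$. Thus $X_t$ is a $C^1$ diffeomorphism for $t<T$, and $\rho$ is continuous on $\R\times[0,T)$.

3. $($Collapse of a segment$)$ There are $c,C>0$ such that, for a.e.\ $t\in(T/2,T)$,
\begin{equation}\label{rate}
\frac{c}{(T-t)^{2}}\leq\|\nabla u(t)\|_{L^\infty}\leq\frac{C}{(T-t)^{2}},\qquad
\sup_{|x_1|\leq c}|X_t(x_1,0)|\leq Ce^{-c/(T-t)}.
\end{equation}

4. $($Loss of continuity$)$ The density $\rho(\cdot,T)$ has no representative that is continuous at the origin.
\end{theorem}

In Lions' class \eqref{mu}, the initial density can be taken smooth.

\begin{theorem}\label{T2}
Let $0<\beta<1/2$, and let $\mu$ satisfy \eqref{mu} with
\begin{equation}\label{law}
\mu(\rho)=1+\mathrm{sgn}(\rho-1)\,\big|\log|\rho-1|\big|^{-\beta}\qquad\text{for $\rho$ near }1.
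\end{equation}
Then Theorem \ref{T1} holds with $\rho_*=1$ and $\rho_0-1\in C_0^\infty$.
\end{theorem}

\begin{remark}
The velocity $u_0$ can be arbitrarily small in any $C^k$ norm, and the oscillation of the viscosity can be made arbitrarily small after $u_0$ has been chosen. The condition $\partial_1\rho_0\in L^p$ with $p>2$ is tangential regularity of the kind assumed in \cite{LZ}, here along straight lines.
\end{remark}

\begin{remark}
Theorem \ref{T2} shows that smooth data need not produce a continuous density under hypothesis \eqref{mu}. We do not settle the case in which the law is $C^1$ and, at the same time, $\nabla\rho_0\in L^q$ with $q>2$, as in \cite{FLW}: in both theorems, $\mu(\rho_0)$ is continuous but not H\"older continuous. We also do not address uniqueness among weak solutions.
\end{remark}

The proof has three ingredients. Write the viscosity as $1+\theta$.

{\it 1. A fan of laminates amplifies the strain.}

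Near the origin the velocity is close to $s(-x_1,x_2)$, with a rate $s$ that depends on the scale. Suppose that at scale $e^{-n}$ the function $\theta$ oscillates, with amplitude $a_n$, across the curves $x_1=\mathrm{const}\cdot x_2^3$. The effect on smaller scales cancels at first order in $a_n$. At second order we find
$$s_{n+1}\approx\Big(1+\frac3{32}a_n^2\Big)s_n.$$
For $a_n^2=64/(3n)$, the rate $s_n$ grows like $n^2$. The times $1/s_n$ which a particle needs to cross successive scales are then summable.

{\it 2. The fan is continually renewed.}

A fixed piece of fluid is flattened after a time of order $1/s_n$, whereas the fan must last about $n$ times longer. We therefore feed it with a stream of fluid arriving along the $x_1$-axis. We prescribe the viscosity of each particle at the moment when it crosses the diagonal, and recover the initial datum by a fixed point argument.

{\it 3. The waiting fluid is harmless.}

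Before it opens into a fan, the stream is nearly parallel to the $x_1$-axis. Such a laminate hardly reacts to the strain $(-x_1,x_2)$. This keeps $\nabla u$ H\"older continuous until time $T$, although $\theta$ is not.

Several ideas here have precedents. The amplification of gradients by radially anisotropic coefficients is Meyers' example \cite{Me}, and continuous versions are due to Jin, Maz'ya and Van Schaftingen \cite{JMV}. Maz'ya-McOwen \cite{MM} describe the gradient at a point by a dynamical system in the scale. The regularity of laminates goes back to \cite{CKV}; see \cite{CD,PZ} for the Stokes system. The symmetric hyperbolic geometry is that of Bahouri-Chemin \cite{BC} and Kiselev-\v{S}ver\'ak \cite{KS}, and C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} build singularities from infinitely many layers, each strained by the larger ones. What is new is that the amplifying coefficient is transported by the very flow it generates, and is sustained until particles collide.

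Section \ref{S2} solves the momentum equation for a given viscosity. Section \ref{S3} constructs the viscosity from a given velocity. Section \ref{S4} estimates the resulting strain, and Section \ref{S5} closes the fixed point argument and proves Theorems \ref{T1}--\ref{T2}.

\section{Analytic Tools}\label{S2}
\quad After rescaling the density and the time, we may assume $\rho_*=\mu(\rho_*)=1$. We set
$$\alpha=\frac9{10},\qquad s_0=\partial_2u_{0,2}(0),\qquad
E=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\mathbb P$ be the Leray projector. For a matrix field $F$ with symmetric part $F^s$, define
\begin{equation}\label{symb}
\T F=\nabla(-\Delta)^{-1}\mathbb P\,\dv(2F^s),\qquad\text{with symbol}\quad
M(\xi)F=-2\,\frac{\xi^\perp\cdot F^s\xi}{|\xi|^4}\,\xi^\perp\otimes\xi .
\end{equation}
This is a Calder\'on-Zygmund operator. It preserves equivariance, and $\T F$ is traceless and is biharmonic outside the support of $F$.

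Let $\vartheta_x$ and $\vartheta_\xi$ be the polar angles of $x$ and $\xi$. The symmetric part of $M(\xi)(dE+eJ)$ is
$$-(d\sin2\vartheta_\xi+e\cos2\vartheta_\xi)(E\sin2\vartheta_\xi+J\cos2\vartheta_\xi).$$
The multiplier $e^{4i\vartheta_\xi}$ has kernel $2e^{4i\vartheta_x}/(\pi|x|^2)$. Hence, for traceless $F$ vanishing near the origin,
\begin{equation}\label{ker}
(\T F)_{22}(0)=\int K:F\,dx,\qquad K(x)=\frac{E\cos4\vartheta_x-J\sin4\vartheta_x}{2\pi|x|^2},
\end{equation}
and
\begin{equation}\label{KM}
K(x):M(\xi)E=\frac{\cos4(\vartheta_\xi-\vartheta_x)-\cos4\vartheta_x}{2\pi|x|^2}.
\end{equation}

We first record how $\T$ acts on an oscillating function.

\begin{lemma}\label{Losc}
Let $f=Ae^{i\Lambda\Phi}$, where $\Lambda\geq1$, $A\in C_0^\infty(\{|x|<10\})$, and $\Phi$ is real and smooth near $\mathrm{supp}\,A$. Suppose that on this support $|\nabla\Phi|^{-1}$, and the derivatives of $A$ and $\nabla\Phi$ of orders $0$ to $10$, are bounded by $\Gamma\geq1$. Then, for an absolute constant $C$,
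$$\|\T(fE)-fM(\nabla\Phi)E\|_{L^2}\leq C\,\Gamma^C\Lambda^{-1}.$$
\end{lemma}
\begin{proof}
We have $\T(fE)=\nabla\nabla^\perp\psi$ with $\Delta^2\psi=-4\partial_1\partial_2f$. Put
$$\psi_1=4\Lambda^{-2}\,\partial_1\Phi\,\partial_2\Phi\,|\nabla\Phi|^{-4}f.$$
Then $\nabla\nabla^\perp\psi_1=fM(\nabla\Phi)E+O(\Gamma^C\Lambda^{-1})$. Also $\Delta^2(\psi_1-\psi)=\Lambda Be^{i\Lambda\Phi}$, where $B$ is supported in $\mathrm{supp}\,A$ and $\|B\|_{C^2}\leq C\Gamma^C$. This residual annihilates affine functions. Two integrations by parts and the Poincar\'e inequality bound its $\dot H^{-2}$ norm by $C\Gamma^C\Lambda^{-1}$, which gives the same bound for $\|\nabla^2(\psi_1-\psi)\|_{L^2}$.
\end{proof}

Next, let $T\leq1$ and $Y=L^2\cap L^4$, and define
$$\hn{f}_{\kappa,j}=\sup_{0<t\leq T}t^j\|f(t)\|_Y+\sup_{0<t/2\leq t'<t\leq T}t^{j+\kappa}\frac{\|f(t)-f(t')\|_Y}{(t-t')^\kappa}.$$
For divergence-free $w$ with $w(0)=0$, put
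$$\tn{w}=\hn{\nabla w}_{7/8,0}+\hn{w_t}_{3/8,1/2}+\sup_{0<t\le T}t^{1/5}\|\nabla w(t)\|_{L^{20}}.$$

\begin{lemma}\label{Lheat}
The solution of $w_t-\Delta w=\mathbb P(\dv F+g)$, $w(0)=0$, satisfies
\begin{equation}\label{heat}
\tn{w}\leq C\Big(\hn{F}_{7/8,0}+\sup_{0<t\le T}t^{1/5}\|F(t)\|_{L^{20}}+\hn{g}_{3/8,1/2}\Big).
\end{equation}
Moreover, every $w$ with $w(0)=0$ satisfies
\begin{equation}\label{wt}
\|w_t(t)\|_{L^\infty}\leq Ct^{-3/4}\tn{w}.
\end{equation}
\end{lemma}
\begin{proof}
For $p=2,4$, the $L^p$ estimate of the first two terms of $\tn w$ is invariant under parabolic scaling. So it suffices to estimate the solution on $[1/2,1]$ by the data on $(0,1]$. Split the data smoothly into a part supported in $[0,1/4]$ and a part vanishing on $[0,1/8]$. The first part is handled by the smoothing estimates of the heat kernel.

Extend the second part by reflection about $t=1$, and multiply by $e^{-t}$. By the resolvent estimates for $\Delta$ in $L^p$, the maps
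$$F\mapsto\nabla w,\qquad g\mapsto\nabla w,\qquad F\mapsto w_t,\qquad g\mapsto w_t$$
become operator-valued Fourier multipliers in time, of orders $0$, $-1/2$, $1/2$ and $0$. A multiplier of order $j$ maps $B^\kappa_{\infty,\infty}(\mathbb R;L^p)$ into $B^{\kappa-j}_{\infty,\infty}(\mathbb R;L^p)$, see \cite{Am}. This gives the required H\"older bounds.

The $L^{20}$ bound follows from
$$(t^{-1}-\Delta)w=t^{-1}w-w_t+\mathbb Pg+\mathbb P\,\dv F,$$
since $\nabla(t^{-1}-\Delta)^{-1}$ maps $L^4$ to $L^{20}$ with norm $Ct^{3/10}$.

For \eqref{wt}, let $q_h=h^{-1}(w(t)-w(t-h))$ with $h\leq t/2$, and normalize $\tn w=1$. Then
$$\|q_{h/2}-q_h\|_{L^4}\leq Ch^{3/8}t^{-7/8},\qquad\|\nabla(q_{h/2}-q_h)\|_{L^4}\leq Ch^{-1/8}t^{-7/8}.$$
The inequality $\|f\|_{L^\infty}^2\leq C\|f\|_{L^4}\|\nabla f\|_{L^4}$ gives $\|q_{h/2}-q_h\|_{L^\infty}\leq Ch^{1/8}t^{-7/8}$, and likewise $\|q_{t/2}\|_{L^\infty}\leq Ct^{-3/4}$. Summing over $h=2^{-k}t$ proves \eqref{wt}.
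\end{proof}

Let $U$ be the smooth solution of the homogeneous Navier-Stokes equations with unit viscosity and datum $u_0$. A change of the coefficients in a small ball has little effect on the inertial term.

\begin{lemma}\label{Lpar}
There are $b_0,\delta_0,T_0,C>0$, depending only on $u_0$ and $\varrho$, with the following property. Let $T\leq T_0$ and $\delta=\lambda^{1/10}\leq\delta_0$. Let $\theta$ be equivariant and supported in $\{|x|\leq\lambda\}\times[0,T]$, with
$$|\theta|\leq b_0,\qquad\|\theta_t(t)\|_{L^5}\leq\delta t^{-3/4}.$$
Then the problem
\begin{equation}\label{mom}
\varrho(\theta)(u_t+u\cdot\nabla u)-\dv(2(1+\theta)Du)+\nabla P=0,\quad\dv u=0,\quad u(0)=u_0,
\end{equation}
has exactly one solution with $\tn{u-U}\leq1$. It is equivariant, and
\begin{equation}\label{ell}
\nabla u=H+\T(\theta\nabla u),\qquad\|H(t)-\nabla U(t)\|_{C^\alpha}\leq C\delta t^{-3/4}.
\end{equation}
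\end{lemma}
\begin{proof}
With $\rho=\varrho(\theta)$, the difference $w=u-U$ must solve the equation of Lemma \ref{Lheat} with
$$F=2\theta Du,\qquad g=(1-\rho)(w_t+U_t+U\cdot\nabla U)-\rho\,(U\cdot\nabla w+w\cdot\nabla U+w\cdot\nabla w).$$
The terms not containing $w$ contribute $C\delta$ to the right side of \eqref{heat}. For $t/2\leq t'<t$, H\"older's inequality and \eqref{wt} give
$$\|(\theta(t)-\theta(t'))\nabla w(t)\|_Y+t^{1/2}\|(\rho(t)-\rho(t'))w_t(t)\|_Y\leq C\delta\,\frac{t-t'}t\,\tn w .$$
Thus $2\theta Dw$ and $(1-\rho)w_t$ contribute $C(b_0+\delta)\tn w$. Since $W^{1,4}\subset L^\infty$, the last term of $g$ contributes $CT^{1/2}\tn w$ when $\tn w\leq1$. Differences obey the same bounds. For small $b_0,\delta_0,T_0$ we therefore have a contraction of the unit ball. Its fixed point is equivariant and satisfies $\tn w\leq C\delta$.

Define $H$ by \eqref{ell}. Then $H-\nabla U=\nabla w-\T(\theta\nabla u)$ has $L^{20}$ norm at most $C\delta t^{-1/5}$. Its gradient is $\nabla^2(-\Delta)^{-1}\mathbb P(g-w_t)$, whose $L^{20}$ norm is at most $C\delta t^{-3/4}$ by \eqref{wt}. The embedding $W^{1,20}\subset C^{9/10}$ finishes the proof.
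\end{proof}

We decrease $T_0$ so that
\begin{equation}\label{T0}
s_0T_0\leq1/10,\qquad|\partial_2U_2(0,t)-s_0|\leq s_0/1000\quad\text{for }t\leq T_0.
\end{equation}

\section{Hyperbolic flows and transported fans}\label{S3}
\quad Fix $T\leq T_0$. Four parameters will be chosen, in this order:
$$b\ \text{small},\qquad N\in\mathbb N\ \text{large},\qquad t_0\in(0,T/2)\ \text{small},\qquad\lambda\ \text{small}.$$
Each may depend on $T$, $\eta$ and the preceding ones. In Sections \ref{S3} and \ref{S4} we measure length in units of $\lambda$, so that $u$ is replaced by $\lambda^{-1}u(\lambda x,t)$. In these two sections, $C$ and the constants in $O(\cdot)$ depend only on fixed cutoff functions.

\subsection{A class of velocity fields}
\quad Let $\|x\|=\max(|x_1|,|x_2|)$, $Q=\{\|x\|\leq1\}$, and $r_n=e^{N-n}$. At time $t$, the fans will occupy the scales $r_n$ with $N\le n\leq n_*(t)$, where
$$n_*(t)=\frac{2N^2}{s_0(T-t)}\qquad(t_0\leq t<T).$$
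We put $n_*=n_*(t_0)$ for $t\leq t_0$, and $n_*=\infty$ for $t\geq T$. Define
\begin{equation}\label{defs}
r_*=e^{N-n_*},\quad R=\max(\|x\|,r_*),\quad\nu=N-\log R,\quad s=\frac{s_0\nu^2}{N^2},\quad\ep=\nu^{-1/3}.
\end{equation}
The function $n_*$ is chosen so that
\begin{equation}\label{half}
-(\log r_*)'=n_*'=\tfrac12\,s(0,t)\qquad(t_0<t<T).
\end{equation}

\begin{definition}
Let $\K$ be the set of equivariant divergence-free fields $v$ on $Q\times(0,T)$ such that
\begin{equation}\label{K0}
\|\nabla v(t)\|_{C^\alpha(Q)}\leq t^{-3/4}\qquad\text{for a.e. }t<t_0,
\end{equation}
and such that, for a.e.\ $t>t_0$ and all $x,y\in Q$ with $\|x-y\|\leq R/2$,
\begin{equation}\label{K1}
|\nabla v(x)-sE|\leq\frac s{100},\qquad|\nabla v(x)-\nabla v(y)|\leq\ep s\Big(\frac{|x-y|}R\Big)^\alpha .
\end{equation}
The bounds are entrywise, and $R,s,\ep$ are evaluated at $(x,t)$.
\end{definition}

The field
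$$\bar v=\nabla^\perp\big(s_0N^{-2}\bar\nu^2x_1x_2\big),\qquad\bar\nu=N-\tfrac12\log(|x|^2+r_*^2),$$
satisfies $|\nabla\bar v-sE|+R|\nabla^2\bar v|\leq Cs/\nu$, and hence \eqref{K1}. Thus $\K$ is a nonempty, closed, bounded and convex subset of $L^{6/5}(Q\times(0,T))$.

Fix $v\in\K$. Its \emph{extension} is the field equal to $v$ for $t_0<t<T$ and to $\bar v$ at all other real times. It satisfies \eqref{K1} for a.e.\ $t\in\mathbb R$. Trajectories refer to this extension unless we say otherwise.

By symmetry we work in the quadrant $x_1,x_2>0$. Chaining \eqref{K1} gives
\begin{equation}\label{chain}
|\nabla v(x)-\nabla v(y)|\leq C\ep s\,(1+|\nu(x)-\nu(y)|)\qquad\text{if }|\nu(x)-\nu(y)|\leq\nu(x)/2,
\end{equation}
and the same holds for all $x,y\in Q$ with the last factor cubed. The quotient $g_i=v_i/x_i$ is the mean of $\partial_iv_i$ on the segment joining $x$ to $\{x_i=0\}$. Therefore, for large $N$,
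\begin{equation}\label{gi}
|g_1+s|\leq s/80,\qquad|g_2-s|\leq s/80,\qquad|g_1+g_2|\leq C\ep s.
\end{equation}
We use the coordinates
$$\ell=N-\tfrac12\log(x_1x_2),\qquad\vs=\tfrac12\log(x_2/x_1),$$
so that $\nu=\ell-|\vs|$ where $\|x\|\geq r_*$. Along trajectories, \eqref{gi} yields
\begin{equation}\label{ls}
\vs'\geq s/2,\qquad|\ell'|\leq C\ep\vs'.
\end{equation}
In particular, every trajectory crosses the diagonal $\vs=0$ exactly once, and it stays in $Q$ when followed towards that crossing.

The next lemma says that a transported function becomes a laminate as it approaches the outgoing axis.

\begin{lemma}\label{Lgrad}
Let $f$ be transported by the extended field. Along a trajectory in $Q$, put
$$\kappa=x_1/R,\qquad W=x_1|\partial_1f|,\qquad Z=R^\alpha x_1^{1-\alpha}|\partial_2f|.$$
If $x_1\leq\max(x_2,r_*)$ at time $t_1$, then at all later times $(\log\kappa)'\leq-2s/5$, and
$$W+Z\leq C(W+Z)(t_1),\qquad W+Z/\ep\leq C(W+Z/\ep)(t_1).$$
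If $x_1\geq\max(x_2,r_*)$ at time $t_1$, the same holds backward in time with the two coordinates exchanged.
\end{lemma}
\begin{proof}
While $R=\max(x_2,r_*)$, \eqref{half} and \eqref{gi} give
$$-\tfrac12s\leq(\log R)'\leq\tfrac{81}{80}s,\qquad(\log x_1)'\leq-\tfrac{79}{80}s.$$
This proves the claim for $\kappa$, and shows that the hypothesis persists.

By symmetry, $\partial_1v_2$ and $\partial_2v_1$ vanish on the axes. The value of $R$ is constant on the segment from $x$ to $(0,x_2)$, so \eqref{K1} gives
$$|g_1-\partial_1v_1|+|\partial_1v_2|+|\partial_2v_1|\leq C\ep s\kappa^\alpha .$$
Now use $(\partial_jf)'=-\partial_jv\cdot\nabla f$. Since $-\frac{99}{100}+\frac{81}{80}\alpha-\frac{79}{80}(1-\alpha)<-0.17$ and $|(\log\ep)'|\leq Cs/N$, we obtain
$$W'\leq C\ep s\kappa^\alpha(W+Z),\qquad Z'\leq-\frac s6Z+C\ep sW,\qquad\Big(\frac Z\ep\Big)'\leq-\frac s6\,\frac Z\ep+CsW.$$
The last two inequalities bound $Z$ and $Z/\ep$ by their initial values plus $C\sup W$. The first then closes the estimate, because $\int\ep s\kappa^\alpha\,dt\leq CN^{-1/3}$.

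Backward in time, $x_1$ grows faster than $r_*$ whenever the two are equal. So $R=x_1$ persists, and the same calculation applies.
\end{proof}

\subsection{Construction of the viscosity}
\quad Fix $\phi\in C_0^\infty((0,1))$ with $\int\phi^2=1$, and a smooth $\zeta$ with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty]$. Fix also an even $\chi\in C_0^\infty((-1/4,1/4))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/8,1/8]$. For integers $n\geq N$, put
\begin{equation}\label{par}
a_n=\Big(\frac{64}{3n}\Big)^{1/2},\quad\Lambda_n=n^{1/10},\quad\ep_n=n^{-1/3},\quad\sigma_n(t)=\int_{t_0}^tg_2(r_n,r_n,t')\,dt',
\end{equation}
where $g_2$ is computed from the extended field.

\emph{The layers.} Let $\Theta_n$ be the equivariant function, constant on trajectories, whose value on the diagonal at time $\tau$ is
\begin{equation}\label{layer}
\Theta_n=a_n\,\phi(\ell-n)\,\zeta(n_*(\tau)-n)\cos\big(\Lambda_n(\sigma_n(\tau)+\ell/2)\big).
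\end{equation}
These functions are locally Lipschitz and have disjoint supports. On the support of $\Theta_n$ we have $\|x\|\geq er_*$: this holds at the crossing, and persists in both directions of time by \eqref{half} and \eqref{gi}. By \eqref{ls}, on the same set
\begin{equation}\label{supp}
n-\nu=(1+O(N^{-1/3}))|\vs|+O(1),\qquad|\vs|\leq1.1\,n,\qquad\min(x_1,x_2)\geq e^{-3n}.
\end{equation}
On the diagonal, differentiating \eqref{layer} in $\ell$ and in $\tau$ gives
$$|x\cdot\nabla\Theta_n|\leq Ca_n\Lambda_n,\qquad|v\cdot\nabla\Theta_n|\leq Ca_n\Lambda_ns.$$
So $R|\nabla\Theta_n|\leq Ca_n\Lambda_n$ there. Lemma \ref{Lgrad} then gives, almost everywhere,
\begin{equation}\label{gl}
x_1|\partial_1\Theta_n|+R^\alpha x_1^{1-\alpha}|\partial_2\Theta_n|\leq Ca_n\Lambda_n\qquad\text{if }x_2\geq x_1,
\end{equation}
and the same with the coordinates exchanged if $x_1\geq x_2$.

Let $\tilde\chi$ be transported, with $\tilde\chi(x,t_0)=\chi(x_1)\chi(x_2)$. For $\|x\|\geq1/16$ we have $s\leq2s_0$. By \eqref{T0}, it follows that for $t_0\le t\le T$ the function $\tilde\chi$ equals $1$ on $\{\|x\|\leq1/16\}$, is supported in $\{\|x\|\leq2/5\}$, and has bounded gradient. Thus $\tilde\chi\Theta_n$ also satisfies \eqref{gl}.

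\emph{The marker.} The discontinuity will come from a separate bump. Let $\theta_*$ be transported, with
\begin{equation}\label{marker}
\theta_*(x,t_0)=b\,\chi(e^{2n_*(t_0)}x_1)\,\chi(x_2).
\end{equation}
At time $t_0$ it satisfies $W+Z/\ep\leq Cb$. Also $\log\kappa+\nu/2$ is negative on its support, and decreases along trajectories because $\nu'\leq s/2$. By Lemma \ref{Lgrad}, for $t_0\leq t<T$,
\begin{equation}\label{gm}
x_1|\partial_1\theta_*|\leq Cb,\qquad R^\alpha x_1^{1-\alpha}|\partial_2\theta_*|\leq Cb\ep,\qquad x_1\leq Re^{-\nu/2}\ \text{ on }\mathrm{supp}\,\theta_*.
\end{equation}

\emph{The initial interval.} We continue $\tilde\chi\Theta_n$ and $\theta_*$ from $t_0$ to $[0,t_0]$ using the original field $v$. By \eqref{K0}, the corresponding flow maps $\Psi$ are within $Ct_0^{1/4}$ of the identity in $C^{1,\alpha}$. By symmetry,
$$\Psi_i=(1+O(t_0^{1/4}))x_i,\qquad|\partial_1\Psi_2|+|\partial_2\Psi_1|\leq Ct_0^{1/4}\min(x_1,x_2)^\alpha .$$
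Since $n_*(t_0)\leq4N^2/(s_0T)$, the chain rule shows that for small $t_0$ the bounds \eqref{supp}, \eqref{gl} and \eqref{gm} hold on $[0,t_0]$, up to absolute factors.

\emph{Smoothing.} Mollify $(\tilde\chi\Theta_n)(\cdot,0)$ with a radial kernel at scale $n^{-n}$, and let $\theta_n$ be the transport of the result by the original field $v$. By \eqref{ls} and \eqref{supp}, we have $\int_{t_0}^Ts\,dt\leq Cn$ and $R\geq e^{-n}$ along the trajectories of this layer. Gronwall's inequality therefore bounds the $C^{1,\alpha}$ norm of the flow by $e^{Cn}$ on the $e^{-Cn}$-neighbourhood of its initial support, up to time $T$. Over the support of the mollifier, positions and Jacobian matrices thus vary by at most $e^{Cn}n^{-\alpha n}$, which is smaller than any fixed power of $e^{-n}$ for large $N$. Consequently the $\theta_n$ still have disjoint supports, lie in $\{\|x\|\geq2r_*\}$, satisfy \eqref{supp} and \eqref{gl} up to absolute factors, and obey
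\begin{equation}\label{moll}
|\theta_n-\tilde\chi\Theta_n|\leq e^{-n},\qquad\|\nabla^k\theta_n(\cdot,0)\|_{L^\infty}\leq C_k\,a_nn^{kn}\quad(k\geq0).
\end{equation}

Finally, we define
\begin{equation}\label{theta}
\theta=\theta[v]=\theta_*+\sum_{n\geq N}\theta_n .
\end{equation}

\begin{lemma}\label{Lth}
The function $\theta$ is equivariant, transported by $v$, supported in $\{\|x\|\leq1/2\}$, and bounded by $2b$. It has the following properties.

1. For each $t<T$, we can write $\theta=\theta^1+\theta^2$ so that, for $\{j,k\}=\{1,2\}$,
\begin{equation}\label{S}
|\theta^j|+|x_k\partial_k\theta^j|\leq Cb,\qquad|\theta^j|+R|\partial_j\theta^j|\leq Cb\ep\Big(\frac R{|x_k|}\Big)^{1-\alpha}.
\end{equation}

2. $\|\theta_t(t)\|_{L^5}\leq C(N,s_0)\,t^{-3/4}$.

3. The function $\theta(\cdot,0)$ satisfies \eqref{mod}, and $\partial_1\theta(\cdot,0)\in L^p$ for $p<10$. At $t=0$, the layers with $n>n_*(t_0)$ do not meet the support of $\theta_*$.

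4. If $v^k\rightharpoonup v$ weakly in $\K$, then $\theta[v^k]\to\theta[v]$ almost everywhere.
\end{lemma}
\begin{proof}
1. Split $\sum\theta_n$ by a smooth partition of unity in $\vs$ into a part supported in $\{\vs\leq1\}$ and a part supported in $\{\vs\geq-1\}$. Call the first part $\theta^1$, and add $\theta_*$ to the second to form $\theta^2$. On the $n$-th layer $\nu\leq n+C$, so $a_n\Lambda_n\leq b\ep$ for large $N$. Now \eqref{S} follows from \eqref{gl} and \eqref{gm}.

2. For $t>t_0$, \eqref{gi} and \eqref{S} give
$$|\theta_t|=|v\cdot\nabla\theta|\leq Cs\big(R/\min(|x_1|,|x_2|)\big)^{1/10},$$
which is bounded in $L^5(Q)$ uniformly in $t$. For $t<t_0$, replace $s$ by $t^{-3/4}$.

3. The layers have disjoint supports, and satisfy $|\theta_n|\leq Cn^{-1/2}$ and $|\nabla\theta_n|\leq e^{Cn}$. This gives \eqref{mod}, since $\theta_*(\cdot,0)$ is $C^1$. The layers with $n>n_*(t_0)$ have not crossed the diagonal by time $t_0$. So at $t=0$ they lie in $\{|x_2|\leq2|x_1|,\ |x_1|\geq r_*\}$, away from $\theta_*$, and there $|\partial_1\theta_n|\leq Cr_*^{-\alpha}|x_2|^{-1/10}$. The other layers are smooth and finite in number.

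4. The fields $v^k$ share an integrable Lipschitz bound away from the point $(x,t)=(0,T)$. Weak convergence therefore implies convergence of their trajectories in the open quadrants, and of the functions $\sigma_n$. The crossing times converge by \eqref{ls}. Hence each term of \eqref{theta} converges, and by \eqref{supp} the sum is locally finite away from the axes.
\end{proof}

\section{A priori estimates and strain amplification}\label{S4}
\quad By Lemma \ref{Lth}, the function $\theta[v](x/\lambda,t)$ satisfies the hypotheses of Lemma \ref{Lpar} if $2b\leq b_0$ and $\lambda$ is small. Let $u$ be the resulting solution, and put
$$V(x,t)=\lambda^{-1}u(\lambda x,t).$$
The aim of this section is to prove that $V\in\K$. We fix $t\in(0,T)$. Then \eqref{ell} reads
\begin{equation}\label{V}
\nabla V=H_\lambda+\T(\theta\nabla V),\qquad H_\lambda(x)=H(\lambda x,t).
\end{equation}

\subsection{H\"older estimates on each scale}
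\quad Let $n_1=\lfloor n_*(t)\rfloor$. Fix a smooth equivariant $\omega\geq0$, supported in $\{e^{-1}\leq\|x\|\leq e\}$, with $\sum_{n\in\mathbb Z}\omega(e^nx)=1$ for $x\neq0$. For $N\leq n<n_1$, put
$$\omega_n(x)=\omega(x/r_n),\qquad\Omega_n=\{e^{-2}r_n\leq\|x\|\leq e^2r_n\}.$$
For the last index, put $\omega_{n_1}=1-\sum_{n<n_1}\omega(\cdot/r_n)$, the sum being over all integers $n<n_1$, and $\Omega_{n_1}=\{\|x\|\leq e^2r_{n_1}\}$. Then $\sum_{n=N}^{n_1}\omega_n=1$ on $Q$, and $R$ is comparable to $r_n$ on $\Omega_n$. We write
$$\|F\|_n=\sup_{\Omega_n}|F|+r_n^\alpha[F]_{\alpha,\Omega_n}.$$

\begin{lemma}\label{Llam}
Let $F$ be an equivariant traceless matrix field, let $c\in\mathbb R$, and put
$$G=\T(\omega_m\theta F),\qquad B=b\,(\ep_m|c|+\|F-cE\|_m).$$
Then $G(0)$ is a multiple of $E$, $|G(0)|\leq CB$, and for $N\le m,n\leq n_1$,
\begin{equation}\label{tail}
\|G-\mathbf 1_{m<n}G(0)\|_n\leq Ce^{-\alpha|n-m|}B.
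\end{equation}
\end{lemma}
\begin{proof}
Rescale so that $r_m=1$, and write $F^s=dE+eJ$. We first show that
\begin{equation}\label{Ca}
\|G\|_{C^\alpha}\leq CB.
\end{equation}

The function $e$ vanishes on both axes, so $|e|\leq[e]_\alpha\min(|x_1|,|x_2|)^\alpha$ on $\Omega_m$. By \eqref{S},
$$|\omega_m\theta|+\min(|x_1|,|x_2|)\,|\nabla(\omega_m\theta)|\leq Cb.$$
Hence $\|\omega_m\theta e\|_{C^\alpha}\leq CB$, and the Schauder estimate handles this part of $G$.

Next let $f=\omega_m\theta^1d$, where $d-c$ is extended to $\R$ with comparable $C^\alpha$ norm. By \eqref{S}, $\|f\|_{L^1}\leq CB$ and
$$|f(y)-f(x_1,y_2)|\leq CB\big(|y_1-x_1|^\alpha+|y_1-x_1|\,|y_2|^{\alpha-1}\big).$$
Since $\xi^\perp\cdot E\xi=2\xi_1\xi_2$, the symbol $M(\xi)E$ contains the factor $\xi_1$. The Littlewood-Paley piece of $\T(fE)$ at frequency $1/h$ is therefore the convolution of $f$ with $h^{-2}(\partial_1\varphi)(\cdot/h)$, for a fixed matrix-valued Schwartz function $\varphi$. This kernel has zero integral on horizontal lines. So the piece is bounded at $x$ by
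$$\int h^{-2}\Big|\partial_1\varphi\Big(\frac{x-y}h\Big)\Big|\,|f(y)-f(x_1,y_2)|\,dy\leq CBh^\alpha .$$
For $h\geq1$ it is also bounded by $CBh^{-2}$. Thus $\|\T(fE)\|_{C^\alpha}\leq CB$. The factor $\xi_2$ handles $\theta^2$ in the same way, which proves \eqref{Ca}.

For $n\geq m-4$, \eqref{tail} follows from \eqref{Ca}. For $n<m-4$, it follows from the decay of the kernel of $\T$ and the bound $\|\omega_m\theta F\|_{L^1}\leq CB$. Finally, $G(0)$ is diagonal by symmetry, and it is traceless.
\end{proof}

Take $c=0$ in this lemma. For small $b$, the map $F\mapsto\T(\theta F)$ is then a contraction for the norm $\max_ne^{-n/2}\|F\|_n$, as well as in $L^2$. The Neumann series for \eqref{V} shows that all the norms $\|\nabla V\|_n$ are finite. We may therefore define real numbers $I_n$ and $s_n$ by
$$I_nE=\T(\omega_n\theta\nabla V)(0),\qquad s_nE=H_\lambda(0)+\sum_{N\le m<n}I_mE .$$
Thus $s_n$ is the strain which the larger scales impose on scale $r_n$. Put
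$$O_n=\|\nabla V-s_nE\|_n,\qquad S_n=|s_n|+N[H_\lambda]_\alpha .$$

\begin{lemma}\label{Lcrude}
For $N\leq n\leq n_1$, we have $O_n+|I_n|\leq Cb\ep_nS_n$.
\end{lemma}
\begin{proof}
By \eqref{V} and Lemma \ref{Llam},
$$O_n\leq Cb\sum_me^{-\alpha|n-m|}(\ep_m|s_m|+O_m)+Cr_n^\alpha[H_\lambda]_\alpha,\qquad|I_n|\leq Cb(\ep_n|s_n|+O_n).$$
Here $r_n^\alpha\leq bN\ep_n$ for large $N$. Introduce the envelope $\hat S_n=\max_me^{-|n-m|/2}S_m$, which satisfies $\hat S_m\leq e^{|n-m|/2}\hat S_n$. If it vanishes, then $H_\lambda=0$ and there is nothing to prove. Otherwise $\Gamma=\max_nO_n/(\ep_n\hat S_n)$ satisfies $\Gamma\leq Cb(1+\Gamma)$. For small $b$, this gives
$$O_n+|I_n|\leq Cb\ep_n\hat S_n.$$
Summing the increments $I_k$ between $n$ and $m$, we get $S_m\leq S_n+Cb\ep_Ne^{|n-m|/2}\hat S_n$. Hence $\hat S_n\leq2S_n$, and the lemma follows.
\end{proof}

\subsection{The gain across one scale}
\quad We now compute the leading term of $I_n$.

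\begin{lemma}\label{Lgain}
There is an absolute constant $\gamma>0$ with the following property. Let $t>t_0$ and $L=\lceil3\log n\rceil$, and suppose that
\begin{equation}\label{bulk}
N+100L\leq n\leq n_*(t)-100L.
\end{equation}
Then
\begin{equation}\label{gain}
\Big|I_n-\frac2n\,s_n\Big|\leq Cn^{-1-\gamma}S_n.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ker}, $I_n=\int\omega_n\theta K:\nabla V\,dx$. We use the normalized norms $|f|_m=r_m^{-1}\|f\|_{L^2(\Omega_m)}$.

\emph{Step 1. Near scale $r_n$, the viscosity is an explicit fan.}
Consider the times $t'$ with $|\sigma_n(t')-\sigma_n(t)|\leq10L$. While $n+50L\leq n_*\leq n+100L$, we have $n_*'\leq\sigma_n'$ by \eqref{half} and \eqref{gi}. So $n_*(t')\geq n+50L$ at all these times. By \eqref{chain}, at these times and where $|\nu-n|\leq20L$,
\begin{equation}\label{lin}
\nabla v=\sigma_j'\,(E+O(L\ep_n)),\qquad g_i=\sigma_j'\,\big((-1)^i+O(L\ep_n)\big),\qquad|j-n|\leq3L.
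\end{equation}
Let $x\in\Omega_m$ with $|m-n|\leq L$ and $|\vs(x)|\leq5L$. By \eqref{lin}, the trajectory through $(x,t)$ crosses the diagonal at one of these times $\tau$, and at the crossing
$$\ell=\ell(x)+O(L^2\ep_n),\qquad\sigma_j(\tau)=\sigma_j(t)-\vs(x)+O(L^2\ep_n).$$
For the layers with $|j-n|\leq3L$, the factors $\zeta$ and $\tilde\chi$ equal $1$ on this trajectory. We are thus led to the equivariant model
\begin{equation}\label{model}
\bar\theta=\sum_{|j-n|\leq3L}a_j\,\phi(\ell-j)\cos\big(\Lambda_j(\sigma_j(t)+\Phi)\big),\qquad\Phi=\frac\ell2-\vs .
\end{equation}
By \eqref{supp}, these layers meet $\Omega_m$ only where $|\vs|\leq5L$, and the layers with $j<n-3L$ do not meet it. By \eqref{supp} and \eqref{gm}, the layers with $j>n+3L$ and the marker meet it only where $|\vs|\geq3L/2$, which is a set of relative area $O(n^{-9})$. Using also \eqref{moll}, we obtain
\begin{equation}\label{close}
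|\theta-\bar\theta|_m\leq Ca_n\Lambda_nL^2\ep_n=Ca_nL^2n^{-7/30},\qquad|m-n|\leq L.
\end{equation}

\emph{Step 2. The term linear in $\theta$ is negligible.} Put $k=\omega_nK:E$. We claim that
\begin{equation}\label{first}
\Big|\int k\,\theta\,dx\Big|\leq Cn^{-1.02}.
\end{equation}
The bound \eqref{close} is too weak for this, so we integrate along the trajectories. As in Step 1, up to an error $O(n^{-4})$ we may replace $\theta$ by the sum of the $\Theta_j$ with $n-C\leq j\leq n+3L$.

Parametrize the first quadrant by the crossing point $(r,r)$ and the crossing time $\tau$, and let $X(r,\tau)$ be the position at time $t$. Since the flow preserves area, $dx=(v_2-v_1)(r,r,\tau)\,dr\,d\tau$. Put $\sigma=\sigma_j(t)-\sigma_j(\tau)$. Then the integral of $k\Theta_j$ over the quadrant is
\begin{equation}\label{lag}
a_j\int_{|\sigma|\leq6L}\int\phi(\ell-j)\cos\big(\Lambda_j(\sigma_j(\tau)+\ell/2)\big)F_\sigma(r)\,dr\,d\sigma,
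\end{equation}
where $\ell=N-\log r$ and
$$F_\sigma(r)=k(X(r,\tau))\,\frac{(v_2-v_1)(r,r,\tau)}{\sigma_j'(\tau)}.$$

We compare $X$ with the linear flow, in the $C^{1,\alpha}$ norm with respect to $r/r_j\in[e^{-1},1]$. With $\sigma_j$ as the time variable, the trajectory solves $X'=EX+p(X)$. By \eqref{lin} and \eqref{K1},
$$|p|\leq CL\ep_n|X|,\qquad|\nabla p|\leq CL\ep_n,$$
and the local H\"older seminorm of $\nabla p$ is at most $C\ep_n|X|^{-\alpha}$. Also $|X|$ is comparable to $r_je^{|\sigma|}$, and $e^{\sigma E}$ has norm $e^{|\sigma|}$. Apply Gronwall's inequality to $X$, to $\partial_rX$, and to differences of $\partial_rX$. Since $L^2\ep_n$ is small, this gives
$$\big\|X-r(e^{-\sigma},e^\sigma)\big\|_{C^{1,\alpha}}\leq CL^2\ep_n\,r_je^{|\sigma|}.$$
The function $r_n^2k$ is smooth at scale $r_n$, and it is supported where $\|x\|$ is comparable to $r_n$. Therefore
$$\big\|F_\sigma-2r\,k(re^{-\sigma},re^\sigma)\big\|_{C^{1,\alpha}}\leq CL^2\ep_n\,r_jr_n^{-2}.$$

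The function $2rk(re^{-\sigma},re^\sigma)$ is smooth in $r/r_j$, uniformly in $\sigma$. Its contribution to the inner integral in \eqref{lag} is thus $O(\Lambda_n^{-20}r_j^2r_n^{-2})$. The Fourier transform of a compactly supported $C^{1,\alpha}$ function decays with exponent $1+\alpha$, so the remainder contributes $O(L^2\ep_n\Lambda_n^{-1-\alpha}r_j^2r_n^{-2})$. Integrating in $\sigma$ and summing in $j$, we get the bound $CL^3a_n\ep_n\Lambda_n^{-1-\alpha}$. This proves \eqref{first}, because $\frac12+\frac13+\frac{19}{100}>1.02$.

\emph{Step 3. The response of the velocity to the fan.}
By Lemma \ref{Lcrude}, $S_m\leq e^{|m-n|/10}S_n$ for all $m$, and $S_m\leq2S_n$ for $|m-n|\leq L$. So \eqref{V}, \eqref{tail} and \eqref{bulk} give, on $\Omega_n$,
\begin{equation}\label{loc}
\nabla V=s_{n-L}E+\sum_{|m-n|\leq L}\T(\omega_m\theta\nabla V)+O(n^{-2}S_n).
\end{equation}
On each $\Omega_m$ in this sum, $|\nabla V-s_nE|\leq CL\ep_nS_n$. Moreover $|\T(\omega_mF)|_n\leq C|F|_m$ for every $F$, by $L^2$ boundedness if $m\geq n-4$, and by the size of the kernel otherwise. In view of \eqref{close}, we may replace $\theta\nabla V$ by $s_n\bar\theta E$ in \eqref{loc}, with an error $O(a_nn^{-1/5}S_n)$ in the norm $|\cdot|_n$.

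Next we claim that, for some absolute $\gamma_1\in(0,1)$,
\begin{equation}\label{wkb}
r_m^{-1}\big\|\T(\omega_m\bar\theta E)-\omega_m\bar\theta M(\nabla\Phi)E\big\|_{L^2}\leq Ca_n\Lambda_n^{-\gamma_1}.
\end{equation}
Indeed, a smooth cutoff to $\{|\vs|\leq\gamma_1\log\Lambda_n\}$ produces an error of this size. On that set, after scaling $r_m$ to $1$, Lemma \ref{Losc} applies to each term of \eqref{model} with $\Gamma\leq C\Lambda_n^{C\gamma_1}$. It remains to take $\gamma_1$ small.

The bound \eqref{wkb} also holds in the norm $|\cdot|_n$. For $m\geq n-4$ this is immediate. For $m<n-4$ it follows from interior estimates, since the difference is biharmonic in $\{\|x\|<r_m/e\}$. Summing over $m$, we arrive at
\begin{equation}\label{resp}
\big|\nabla V-s_{n-L}E-s_n\bar\theta M(\nabla\Phi)E\big|_n\leq Ca_nn^{-\gamma_1/20}S_n.
\end{equation}

\emph{Step 4. The quadratic term.}
Insert \eqref{resp} into the formula for $I_n$, and use \eqref{close} and \eqref{first}. With $\gamma=\gamma_1/50$, we find
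$$I_n=s_n\int\omega_n\bar\theta^2q\,dx+O(n^{-1-\gamma}S_n),\qquad q=K:M(\nabla\Phi)E .$$
The function $q$ is homogeneous of degree $-2$ and bounded on the unit circle. The terms of \eqref{model} have disjoint supports. In the square of each term, write $\cos^2y=(1+\cos2y)/2$. Integration by parts along rays shows that the oscillating parts contribute $O(La_n^2\Lambda_n^{-1})$. Also $a_j^2=a_n^2(1+O(L/n))$. By scaling, and because the dilates of $\omega$ sum to $1$,
$$\sum_{j\in\mathbb Z}\int\omega_n\,\phi^2(\ell-j)\,q\,dx=\int\phi^2(\ell-n)\,q\,dx=\int_0^{2\pi}q(\cos\vartheta,\sin\vartheta)\,d\vartheta,$$
and the terms with $|j-n|>3L$ contribute $O(n^{-9})$.

It remains to evaluate the last integral. Up to a constant, $\Phi=\frac14\log|x_1|-\frac34\log|x_2|$. Thus $\nabla\Phi$ is perpendicular to $(3x_1,x_2)$, which is $2z+\bar z$ in the notation $z=x_1+ix_2$. For $\xi=\nabla\Phi$ and $y=e^{2i\vartheta_x}$, it follows that
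$$e^{4i(\vartheta_\xi-\vartheta_x)}=\Big(\frac{1+\bar y/2}{1+y/2}\Big)^2=\Big(1+\bar y+\frac{\bar y^2}4\Big)\Big(1-y+\frac{3y^2}4-\cdots\Big).$$
The mean of this function over the circle is $1-1+3/16=3/16$. By \eqref{KM}, the integral of $q$ over the unit circle is therefore $3/16$. Hence
$$I_n=\frac3{32}\,a_n^2s_n+O(n^{-1-\gamma}S_n),$$
which is \eqref{gain} by the choice of $a_n$.
\end{proof}

\begin{lemma}\label{Linv}
If $b$ is small, $N$ is large, $t_0$ is small and $\lambda$ is small, then $V\in\K$ for every $v\in\K$.
\end{lemma}
\begin{proof}
First let $t<t_0$. Then $n_1\leq4N^2/(s_0T)$, so Lemma \ref{Lcrude} and \eqref{ell} give
$$\|\nabla V(t)\|_{C^\alpha(Q)}\leq C_1(1+\lambda^{1/10}t^{-3/4}),$$
with $C_1$ independent of $t_0$ and $\lambda$. This implies \eqref{K0} when $t_0$ and $\lambda$ are small.

Now let $t>t_0$. For small $\lambda$, \eqref{ell} and \eqref{T0} give
$$|s_N-s_0|\leq s_0/500,\qquad N[H_\lambda]_\alpha\leq s_0.$$
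As long as $s_n\geq s_0/2$, we have $S_n\leq3s_n$. For the indices satisfying \eqref{bulk}, Lemma \ref{Lgain} then gives
$$\log\frac{s_{n+1}}{s_n}=\frac2n+O(n^{-1-\gamma}).$$
For the remaining indices, Lemma \ref{Lcrude} gives the same formula with error $O(\ep_n)$. There are $O(\log N)$ such indices near $N$ and $O(\log n_*)$ near $n_*$, so their total error is $O(N^{-1/3}\log N)$. By induction,
$$s_n=s_N\,\frac{n^2}{N^2}\big(1+O(N^{-\gamma})\big),\qquad N\leq n\leq n_1,$$
uniformly in $t$.

Given $x\in Q$, take $n=\lfloor\nu(x,t)\rfloor$. Every $y$ with $\|x-y\|\leq R/2$ belongs to $\Omega_n$. Moreover, $|s_n-s|\leq s/200$ and $O_n\leq Cb\ep s$. Both inequalities in \eqref{K1} follow, the second because $b$ is small.
\end{proof}

\section{Proof of main Theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose the parameters as in Lemma \ref{Linv}. We may also require that $\lambda\leq\eta$ and that $|\varrho-1|\leq\min(\eta,1/2)$ on $[-2b,2b]$.

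\emph{The fixed point.} The set $\K$ is convex, and it is compact and metrizable in the weak topology of $L^{6/5}$. By Lemma \ref{Linv}, the map $v\mapsto V$ sends $\K$ into itself. We check that it is weakly continuous. If $v^k\rightharpoonup v$, then $\theta[v^k]\to\theta[v]$ boundedly almost everywhere, by Lemma \ref{Lth}. The corresponding solutions of \eqref{mom} satisfy $\tn{u^k-U}\leq1$. Along a subsequence they converge locally uniformly, and their first derivatives converge weakly. The limit solves \eqref{mom} with the coefficient given by $\theta[v]$, and satisfies the same bound. So it is the solution of Lemma \ref{Lpar}, by uniqueness.

The Schauder-Tychonoff theorem now gives $v\in\K$ with $V=v$. Let $u$ be the corresponding solution of \eqref{mom}, and put
$$\rho(x,t)=\varrho\big(\theta[v](x/\lambda,t)\big).$$
Then $\rho$ is transported by $u$, and $\mu(\rho)=1+\theta[v](x/\lambda,t)$. Hence $(\rho,u)$ solves \eqref{NS}. The stated function classes follow from Lemmas \ref{Lpar} and \ref{Lth}. Since $u_t\in L^1(0,T;L^2)$ and $u\in L^\infty(0,T;H^1\cap W^{1,4})$, we may test the momentum equation with $u$, which gives the energy equality.

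\emph{Assertions 1--3.} Assertion 1 follows from Lemma \ref{Lth}. On $\lambda Q$, assertion 2 and the first part of \eqref{rate} follow from \eqref{K0} and \eqref{K1}, because
$$\max_Qs(\cdot,t)=s(0,t)=\frac{4N^2}{s_0(T-t)^2}\qquad(t_0<t<T).$$
Away from the support of $\rho-1$, namely on $\{\|x\|\geq3\lambda/4\}$, \eqref{ell} bounds the $C^\alpha$ norm of $\nabla u$ by a constant times $t^{-3/4}$. This gives both statements on $\R$.

We return to units of $\lambda$. By \eqref{half} and \eqref{gi}, a particle on the $x_1$-axis with $|x_1|\leq r_*$ at time $t_0$ satisfies
$$|x_1|\leq r_*(t)=\exp\Big(N-\frac{2N^2}{s_0(T-t)}\Big)$$
at all later times $t<T$. This proves the second part of \eqref{rate}.

\emph{Assertion 4.} Let $0<y\leq1/16$, and follow the trajectory through $(0,y)$ backward from time $T$. It stays on the $x_2$-axis and moves towards the origin. It does not reach the origin, since $v$ is bounded, and is Lipschitz on $[t_0,T']$ for every $T'<T$. By \eqref{marker}, $\theta_*(\cdot,t_0)=b$ near its position at time $t_0$. Hence $\theta_*(\cdot,T)=b$ in a neighbourhood of $(0,y)$.

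On the other hand, \eqref{gm} shows that $\theta_*(\cdot,T)=0$ in the sector $\{|\vs|\leq1\}$. Finally, by \eqref{supp},
$$\Big|\sum_n\theta_n(x,T)\Big|\leq C\,(N-\log\|x\|)^{-1/2}\longrightarrow0\qquad\text{as }x\to0.$$
Thus, in every neighbourhood of the origin, $\rho(\cdot,T)$ is arbitrarily close to $\varrho(b)$ on one open set and to $\varrho(0)$ on another. These two values differ, by \eqref{H}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The law \eqref{law} satisfies \eqref{H} with the smooth function
$$\varrho(\theta)=1+\mathrm{sgn}(\theta)\exp(-|\theta|^{-1/\beta}).$$
We make one change in Section \ref{S3}, so that the marker is smooth at time $0$: we prescribe the right side of \eqref{marker} at $t=0$ instead of $t=t_0$. The estimates on the initial interval show that the bounds on $W$, $Z/\ep$ and $\kappa$ used to derive \eqref{gm} still hold at $t_0$. Also $\theta_*(\cdot,t_0)=b$ near $\{0\}\times[-1/16,1/16]$. Thus the proof of Theorem \ref{T1} is unchanged.

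At $t=0$, the functions $\theta_*$ and $\theta_n$ are now all smooth. Since the layers have disjoint supports, part 3 of Lemma \ref{Lth} gives, at $t=0$,
$$\varrho(\theta)-1=\Big[\varrho\Big(\theta_*+\sum_{n\leq n_*(t_0)}\theta_n\Big)-1\Big]+\sum_{n>n_*(t_0)}\big[\varrho(\theta_n)-1\big].$$
The first bracket is smooth. For $|\theta|\leq Cn^{-1/2}$, the derivatives of $\varrho-1$ of orders $0$ to $k$ are bounded by $C_k\exp(-cn^{1/(2\beta)})$. By \eqref{moll} and the chain rule,
$$\big\|\varrho(\theta_n(\cdot,0))-1\big\|_{C^k}\leq C_k\exp\big(kn\log n-cn^{1/(2\beta)}\big).$$
Since $1/(2\beta)>1$, the series converges in $C^k$ for every $k$. Therefore $\rho_0-1\in C_0^\infty$.
\end{proof}

\end{document}
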